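\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SF}{\mathrm{SF}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Simple Cost-Scaling Algorithm for\\ Minimum-Cost Node-Capacitated Multiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimum-cost maximum free multiflows in an undirected network with node capacities.
Hirai and Ikeda (2022) showed that a half-integral optimum can be found by solving $O(m\log(nCD))$ submodular flow feasibility problems.
Here $n$ and $m$ are the numbers of nodes and edges, and $C$ and $D$ bound the capacities and the costs.
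We give a short proof of their theorem, which also reduces the number of these problems to $O(n\log(nCD))$.
The proof uses neither discrete convexity on graph structures nor bisubmodular flows, and it does not assume the half-integrality theorem.
It rests on one observation: near an optimal dual solution, the multiflow problem behaves as a single ordinary minimum-cost submodular flow problem.
\end{abstract}

\section{Introduction}

A \emph{free multiflow} is a fractional packing of paths, each of which may join any two distinct terminals of an undirected network; see \cite[Part VII]{Sch03} for background.
Our subject is the \emph{minimum-cost node-capacitated free multiflow problem (MNMF)}, which asks for a cheapest one among the packings of maximum total value.
With capacities on edges, the existence of a half-integral optimum is due to Lov\'asz~\cite{Lov76} and Cherkassky~\cite{Che77} for zero costs, and to Karzanov~\cite{Kar79} for general costs.
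Such an optimum can be computed in strongly polynomial time by the ellipsoid method~\cite{Kar94}, and in weakly polynomial time by combinatorial algorithms~\cite{GK97,Hir15}.

Capacities on nodes arise in the approximation of node-multiway cuts~\cite{GVY04}.
For zero costs, Pap~\cite{Pap07} proved half-integrality, and Babenko and Karzanov~\cite{BK08} and Hirai~\cite{Hir18a} gave combinatorial algorithms.
For general costs, Babenko and Karzanov~\cite{BK12} proved half-integrality and gave a strongly polynomial algorithm based on the ellipsoid method.

The first combinatorial polynomial-time algorithm for MNMF is due to Hirai and Ikeda~\cite{HI22}.
They start from a duality between multiflows and locations on trees~\cite{Hir13}, and regard the dual objective as an L-convex function on a product of branched grids.
They minimize it by steepest descent, with the iteration bound of \cite{Hir18b} and a sensitivity theorem on these grids.
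Each descent direction is extracted from a bisubmodular flow problem, which is in turn reduced to a submodular flow problem.

We give a direct proof of their result, in a slightly stronger form.

\begin{theorem}\label{thm:main}
In a network with $n$ nodes, $m$ edges, $k$ terminals, node capacities at most $C$, and edge costs at most $D$, one can find a half-integral minimum-cost maximum multiflow in
$O(n\log(nCD)\,\SF(kn,m,k))$ time.
\end{theorem}

We write $\SF(n',m',\eta)$ for the time needed to solve a submodular flow feasibility problem with $O(n')$ nodes and $O(m')$ arcs, when an exchange capacity takes $O(\eta)$ time.
This is the same subroutine as in \cite{HI22}; see Section~\ref{subsec:sf}.
After isolated nodes are deleted we have $n\le 2m$, so Theorem~\ref{thm:main} implies the bound $O(m\log(nCD)\,\SF(kn,m,k))$ of \cite{HI22}.
With the $O(n'^3\eta)$-time algorithm of Fujishige and Zhang~\cite{FZ92}, our algorithm is combinatorial and takes $O(n^4k^4\log(nCD))$ time.

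We outline the proof.
The algorithm scales the costs and maintains only an optimal solution of the usual LP-dual, that is, a number for each node.
This solution determines a \emph{zone} around each terminal, and the remaining nodes are \emph{central}.
Consider the paths that start in one zone, pass at most one central node, and finish in another zone.
Packing these paths is a minimum-cost submodular flow problem, and its dual is easy to reoptimize after a unit change of costs.
Two questions remain:
\begin{itemize}
\item Why is the new dual solution also feasible for the paths that were left out?
\item How many reoptimizations does a scaling phase need?
\end{itemize}
Our answer to the first question, Lemma~\ref{lem:key}, is the new point of the proof.
We leave a margin of constant width between the zones, and keep all edge costs above a larger constant.
An omitted path then either visits a third zone or spends a whole edge between its first and last zones.
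In both cases it has enough slack to survive a reoptimization.
For the second question, all edges at one node can be treated together, so $O(n)$ reoptimizations suffice.

The other ingredients come from earlier work.
Zones and central nodes, without the margin, appear in \cite{Kar79,Kar94,BK12}, and the perturbation to positive costs follows \cite{Kar94}.
Our doubled network is a variant of those in \cite{Hir18a,HI22}.
The polytope placed at each node is the lifted node-flowing polytope of \cite{HI22}; its three-terminal case is in \cite{Hir18a}, where it is credited to Iwamasa.
We verify its submodularity by a short rank argument.
Cost scaling by unit changes is used in \cite{HI22} and, for submodular flows, goes back to Cunningham and Frank~\cite{CF85}.
Spending $O(n)$ flow computations on a phase follows R\"ock~\cite{Roc80} and Bland and Jensen~\cite{BJ92}.
We use three results without proof: Edmonds' greedy theorem, Frank's feasibility theorem, and, only for the running time, Thorup's shortest path algorithm.

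Section~\ref{sec:pre} collects facts on submodular flows.
Section~\ref{sec:main} applies them to MNMF and proves Theorem~\ref{thm:main}.
The proofs of three lemmas are postponed to Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

For a vector $z\in\mathbb{R}^U$ and a set $X\subseteq U$, we put $z(X):=\sum_{i\in X}z(i)$ and $\|z\|:=\max_i|z(i)|$.
The characteristic vector of $X$ is $\chi_X$, and $\chi_i:=\chi_{\{i\}}$.
The maximum $\vee$, the minimum $\wedge$, rounding, and the addition of a scalar act on vectors componentwise.
A vector $z$ is \emph{quarter-integral} if $4z$ is integral.

\subsection{Base polytopes}

In this paper, a \emph{base polytope} is a set
\[
B=\mathcal{B}(\rho):=\{z\in\mathbb{R}^U\mid z(U)=0,\ z(X)\le\rho(X)\ (X\subseteq U)\},
\]
where $\rho:2^U\to\mathbb{Z}$ is submodular and $\rho(\emptyset)=\rho(U)=0$.
Products and nonnegative integer multiples of base polytopes are base polytopes.
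Define
\[
g(\pi):=\max\{\langle\pi,z\rangle\mid z\in B\}\qquad(\pi\in\mathbb{R}^U).
\]
Edmonds' greedy theorem~\cite{Edm70} (see also \cite[Section 3]{Fuj05}) says that $B$ is a nonempty integral polytope and that
\begin{equation}\label{eq:greedy}
g(\pi)=\sum_{t\in\mathbb{Z}}\rho(\{i\mid\pi(i)\ge t\})\qquad(\pi\in\mathbb{Z}^U).
\end{equation}
By comparing level sets, we obtain
\begin{equation}\label{eq:submod}
g(\pi+1)=g(\pi),\qquad g(\pi)+g(\sigma)\ge g(\pi\vee\sigma)+g(\pi\wedge\sigma)\qquad(\pi,\sigma\in\mathbb{Z}^U).
\end{equation}
If $\pi$ is quarter-integral, then \eqref{eq:greedy} applied to $4\pi$ gives
\begin{equation}\label{eq:round}
g(\pi)=\frac14\sum_{r=0}^3 g(\lfloor\pi+r/4\rfloor).
\end{equation}

For $\pi\in\mathbb{Z}^U$, the function $\rho_\pi(X):=g(\pi+\chi_X)-g(\pi)$ is submodular by \eqref{eq:submod}.
It describes a face of $B$:
\begin{equation}\label{eq:face}
\mathcal{B}(\rho_\pi)=\{z\in B\mid\langle\pi,z\rangle=g(\pi)\}.
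\end{equation}
Indeed, the inclusion $\supseteq$ and the inequality $\rho_\pi\le\rho$ follow from the definition of $g$.
If $z\in\mathcal{B}(\rho_\pi)$ and $L=\{i\mid\pi(i)\ge t\}$, then
$z(L)\ge-\rho_\pi(U\setminus L)=g(\pi)-g(\pi-\chi_L)=\rho(L)$ by \eqref{eq:greedy}.
Summing over $t$ gives $\langle\pi,z\rangle\ge g(\pi)$.

\subsection{Submodular flows and potentials}\label{subsec:sf}

Let $(U,A)$ be a directed graph.
For $\varphi:A\to\mathbb{R}_+$, let $\nabla\varphi(i)$ be the outflow minus the inflow at $i$.
We call $\varphi$ a \emph{feasible flow} if $\nabla\varphi\in\mathcal{B}(\rho)$.
For arc capacities $[0,\infty)$, Frank's theorem reads as follows.

\begin{theorem}[\cite{Fra84}]\label{thm:frank}
A feasible flow exists if and only if $\rho(X)\ge0$ for every set $X\subseteq U$ that no arc enters.
In that case an integral feasible flow exists.
\end{theorem}

As in \cite{HI22}, solving the \emph{submodular flow feasibility problem (SF)} means finding an integral feasible flow or, if there is none, a maximum violating cut.
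The latter is a minimizer of $\rho$ among the sets that no arc enters.
The \emph{exchange capacity} of a pair $(i,j)$ at $z\in\mathcal{B}(\rho)$ is the largest $\varepsilon$ with $z+\varepsilon(\chi_i-\chi_j)\in\mathcal{B}(\rho)$.
By \eqref{eq:face}, the exchange capacity for $\rho_\pi$ equals that for $\rho$ if $\pi(i)=\pi(j)$, and is zero otherwise.
Since the input must be read, $\SF(n',m',\eta)=\Omega(n'+m')$.

Now let $\gamma:A\to\mathbb{Z}$ be an arc cost.
A \emph{potential} for $\gamma$ is an integral vector $\pi\in\mathbb{Z}^U$ with
\begin{equation}\label{eq:pot}
\pi(j)-\pi(i)\le\gamma(ij)\qquad(ij\in A).
\end{equation}
An arc is \emph{tight} if equality holds for it.
The set of potentials is closed under $\vee$, $\wedge$, and the addition of an integer.
A potential is \emph{optimal} if it minimizes $g$ over this set.

\begin{lemma}\label{lem:test}
Given a potential $\pi$, one instance of SF for $\rho_\pi$ yields a minimizer of $g$ among the potentials $\sigma$ with $\pi\le\sigma\le\pi+1$.
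If $\pi$ itself is such a minimizer, then $\pi$ is optimal, and the instance yields an integral feasible flow $\varphi$ with $-\langle\gamma,\varphi\rangle=g(\pi)$.
\end{lemma}

\begin{proof}
The vector $\pi+\chi_X$ is a potential exactly when no tight arc enters $X$.
Solve SF for $\rho_\pi$ on the graph of tight arcs.
If $\pi$ is not a minimizer, then Theorem~\ref{thm:frank} shows that we get a maximum violating cut $X$, and $\pi+\chi_X$ is a minimizer.
Otherwise we get an integral flow $\varphi$ on tight arcs with $\nabla\varphi$ in the face \eqref{eq:face}.
Then every potential $\sigma$ satisfies
\[
g(\pi)=\langle\pi,\nabla\varphi\rangle=-\langle\gamma,\varphi\rangle\le\langle\sigma,\nabla\varphi\rangle\le g(\sigma).\qedhere
\]
\end{proof}

The next lemma is a form of the usual cost-scaling step; compare \cite{CF85}.
A \emph{source} is a node that no arc enters, and a \emph{sink} is a node that no arc leaves.

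\begin{lemma}\label{lem:sens}
Suppose that $0\in B$.
Let $A'$ be a set of arcs with a common tail or a common head, each of which leaves a source or enters a sink.
Given an optimal potential $\pi$ for $\gamma$, one application of Lemma~\ref{lem:test} yields an optimal potential $\pi'$ for $\gamma-\chi_{A'}$ with $\|\pi'-\pi\|\le2$.
\end{lemma}

We prove it in Section~\ref{subsec:pf-sens}.

\subsection{The node polytope}

Let $I$ be a set with $|I|\ge2$, and let $I^\pm$ consist of two copies $i^+,i^-$ of each $i\in I$.
A \emph{transition} is a vector $\chi_{i^+}-\chi_{j^-}$ with $i\ne j$.
It will represent a unit of flow that enters a node through $j$ and leaves it through $i$.
For $z\in\mathbb{R}^{I^\pm}$, write $p_i:=z(i^+)$ and $q_i:=-z(i^-)$.
Following \cite{HI22}, define a polytope $Q\subseteq\mathbb{R}^{I^\pm}$ by
\begin{equation}\label{eq:Q}
0\le p_i\le1,\qquad 0\le q_i\le1,\qquad p_i+q_i\le p(I)=q(I)\le2\qquad(i\in I).
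\end{equation}
It contains $0$ and the vectors $\chi_{i^+}+\chi_{j^+}-\chi_{i^-}-\chi_{j^-}$ with $i\ne j$.
Its points have $\ell_1$-norm at most $4$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[\rm(1)] $Q$ is a base polytope.
\item[\rm(2)] For $c\in\mathbb{Z}_+$, each integral vector in $cQ$ is a sum of at most $2c$ transitions. Such a sum, with $O(|I|)$ distinct terms, can be found in $O(|I|)$ time.
\item[\rm(3)] Exchange capacities in $cQ$, and a maximizer of a linear function over $Q$, can be computed in $O(|I|)$ time.
\end{enumerate}
\end{lemma}

We prove it in Section~\ref{subsec:pf-Q}.

\section{Minimum-cost multiflow problem}\label{sec:main}

We state the problem in Section~\ref{subsec:form} and its dual in Section~\ref{subsec:dual}.
Section~\ref{subsec:net} associates a submodular flow problem with each dual solution.
Section~\ref{subsec:update} uses it to follow a small change of costs, and Section~\ref{subsec:scaling} gives the algorithm.

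\subsection{Problem formulation}\label{subsec:form}

The input consists of an undirected graph $(V,E)$, a set $S=\{1,\dots,k\}\subseteq V$ of $k\ge2$ terminals, capacities $c:V\setminus S\to\{0,\dots,C\}$, and costs $d:E\to\{0,\dots,D\}$, where $C,D\ge1$.
As in \cite{HI22}, the graph is simple and no edge joins two terminals.

An \emph{$S$-path} is a path whose ends are distinct terminals.
A \emph{multiflow} $f$ assigns a value $\lambda(P)\ge0$ to each $S$-path $P$ so that $f(v)\le c_v$ for all $v\in V\setminus S$.
Here $f(v)$ and $f(e)$ denote the total value of the paths through a node $v$ and an edge $e$.
Put $\val(f):=\sum_P\lambda(P)$ and $d(f):=\sum_e d(e)f(e)$.
We call $f$ \emph{half-integral} if $2\lambda$ is integral.
MNMF asks to maximize $\val(f)$ and, subject to this, to minimize $d(f)$.

\subsection{Duality}\label{subsec:dual}

From here to the end of Section~\ref{subsec:update}, $d$ and $d'$ denote arbitrary integral edge costs, and $M$ an integer, such that
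\[
d(e)\ge80,\quad d'(e)\ge80\quad(e\in E),\qquad M\ge80.
\]
The constants are chosen for convenience.
The \emph{profit} of a multiflow $f$ for $(d,M)$ is $2M\val(f)-d(f)$.
A \emph{cover} for $(d,M)$ is a vector $y\in\mathbb{R}_+^V$, zero on $S$, such that every $S$-path has length at least $2M$ under
\[
\ell(uv):=d(uv)+y_u+y_v\qquad(uv\in E).
\]
Its \emph{weight} is $\wt(y):=2\sum_{v\in V\setminus S}c_vy_v$, and a cover of minimum weight is \emph{optimal}.
We need only weak duality: for every multiflow $f$ and cover $y$,
\begin{equation}\label{eq:weak}
2M\val(f)-d(f)\le\sum_P\lambda(P)(\ell(P)-d(P))=2\sum_{v\in V\setminus S}f(v)y_v\le\wt(y).
\end{equation}

\subsection{Optimality via submodular flow}\label{subsec:net}

Fix a quarter-integral cover $y$ for $(d,M)$.
For $v\in V$, let $\tau(v)$ be a terminal nearest to $v$ under $\ell$ (any terminal if none is reachable), and put
\[
x_v:=\max\{0,\ M-\mathrm{dist}_\ell(\tau(v),v)\}.
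\]
For each edge $uv$ we have
\begin{equation}\label{eq:lip}
|x_u-x_v|\le\ell(uv),\qquad\text{and}\qquad x_u+x_v\le\ell(uv)\ \text{ if }\tau(u)\ne\tau(v).
\end{equation}
The first inequality is the triangle inequality, and it implies the second if $x_u=0$ or $x_v=0$.
Otherwise there is a walk of length $2M-x_u-x_v+\ell(uv)$ from $\tau(u)$ to $\tau(v)$, and this length is at least $2M$.

The \emph{zone} of a terminal $s$ is
\[
V_s:=\{v\in V\mid\tau(v)=s,\ x_v\ge20\}.
\]
It contains $s$, since $x_s=M$.
A node in no zone is \emph{central}.

\paragraph{The network.}
We give each node a set of \emph{ports}.
A central node $v$ has the ports $(v,s)$ for $s\in S$.
A nonterminal node $v\in V_s$ has the port $(v,s)$, which faces $s$, and the port $(v,0)$, which faces away from $s$.
A terminal $s$ has only the port $(s,0)$.
The $k$ ports of the terminals are identified into one port $o$.

Each edge $uv$ with $v\in V_s$ gives a \emph{link} that joins $(v,0)$ to
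\begin{itemize}
\item the port $(u,s)$, if $u$ is central or $u\in V_s\setminus\{s\}$;
\item the port $(u,0)$, if $u$ lies in another zone.
\end{itemize}
Thus an edge between two nonterminal nodes of the same zone gives two links, an edge between two central nodes gives none, and every other edge gives one.

The directed graph $(U,A)$ has an exit node $a^+$ and an entry node $a^-$ for each port $a$.
Each link $ab$ gives the two arcs $a^+b^-$ and $b^+a^-$.
There is one more arc, the \emph{return arc} $o^-o^+$.
For an edge cost $d'$, the arc cost $\gamma_{d'}$ is $d'(e)$ on the arcs that come from the edge $e$, and $-2M$ on the return arc.
For $v\in V\setminus S$, let $Q_v$ be the polytope \eqref{eq:Q} on the set of ports of $v$.
We use the base polytope
\[
B:=\{0\}\times\prod_{v\in V\setminus S}c_vQ_v,
\]
where the first factor is the zero vector on $\{o^+,o^-\}$.

We have $|U|\le2kn$ and $|A|\le4m+1$, and exchange capacities take $O(k)$ time by Lemma~\ref{lem:Q}.
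Hence one application of Lemma~\ref{lem:test} takes $O(\SF(kn,m,k))$ time.
The network itself is built in $O(m+kn)$ time; see Remark~\ref{rem:sp}.

\begin{lemma}\label{lem:flow}
From an integral feasible flow $\varphi$, we can construct in $O(n(m+kn))$ time a half-integral multiflow whose profit for $(d',M)$ is at least $-\langle\gamma_{d'},\varphi\rangle/2$.
\end{lemma}

\begin{proof}
At each nonterminal node $v$, write $\nabla\varphi$ as a sum of at most $2c_v$ transitions by Lemma~\ref{lem:Q}.
For each transition $\chi_{a^+}-\chi_{b^-}$, send one unit along a new arc $b^-a^+$ of cost zero.
This turns $\varphi$ into an integral circulation on $O(m+kn)$ arcs.
Decompose it into simple cycles with integral values.
Every link has an end of the form $(v,0)$, so each simple path or cycle has $O(n)$ arcs, and the decomposition takes $O(n(m+kn))$ time.
Discard the cycles that avoid the return arc; their costs are nonnegative.

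Each remaining cycle describes a walk in $(V,E)$ from a terminal $s$ to a terminal, which enters and leaves each inner node through different ports.
At first it enters nodes of $V_s$ through port $s$ and leaves them through port $0$, and it cannot end during this stage.
It then moves to a zone $V_t$ with $t\ne s$, directly or through one central node.
From then on it enters nodes of $V_t$ through port $0$ and leaves them through port $t$, so it stays in $V_t$ and ends at $t$.
As the cycle is simple, the walk is an $S$-path $P$, and the cycle has cost $d'(P)-2M$.

Give $P$ half the value of the cycle.
At most $c_v$ units then pass through each nonterminal node $v$, and the profit is as claimed.
\end{proof}

\paragraph{Covers and potentials.}
For $\pi\in\mathbb{R}^U$, define $y^\pi\in\mathbb{R}_+^V$ by $y^\pi_s:=0$ for $s\in S$ and
\[
y^\pi_v:=\frac14\max\{\langle\pi,z\rangle\mid z\in Q_v\}\qquad(v\in V\setminus S).
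\]
It is quarter-integral when $\pi$ is integral, and it can be computed in $O(kn)$ time.
By the definition of $B$,
\begin{equation}\label{eq:gw}
g(\pi)=2\,\wt(y^\pi).
\end{equation}
In the other direction, the fixed cover $y$ gives a quarter-integral vector $\pi_0\in\mathbb{R}^U$.
For a port $a=(v,i)$, put
\[
w_0(a):=\begin{cases}-x_v&\text{if }i=\tau(v),\\ x_v&\text{otherwise},\end{cases}
\qquad
\pi_0(a^+):=y_v-w_0(a),\qquad\pi_0(a^-):=-\pi_0(a^+).
\]
In particular, $w_0(o)=M$.

\begin{lemma}\label{lem:start}
The vector $\pi_0$ satisfies \eqref{eq:pot} for $\gamma_d$, and $y^{\pi_0}=y$.
\end{lemma}

\begin{proof}
The return arc satisfies \eqref{eq:pot} with equality.
For both arcs of a link $ab$ that comes from an edge $uv$, the inequality reads $w_0(a)+w_0(b)\le\ell(uv)$, and this follows from \eqref{eq:lip}.

A transition between ports $a,b$ of a node $v$ has inner product $2y_v-w_0(a)-w_0(b)\le2y_v$ with $\pi_0$.
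By Lemma~\ref{lem:Q}, each vertex of $Q_v$ is a sum of at most two transitions, so $y^{\pi_0}_v\le y_v$.
Equality is attained by $\chi_{a^+}+\chi_{b^+}-\chi_{a^-}-\chi_{b^-}$, where $a=(v,\tau(v))$ and $b$ is another port of $v$.
\end{proof}

The network represents only some of the $S$-paths.
The following key lemma shows that potentials near $\pi_0$ nevertheless take care of all of them.

\begin{lemma}\label{lem:key}
If $\pi$ is a potential for $\gamma_{d'}$ with $\|\pi-\pi_0\|\le10$, then $y^\pi$ is a cover for $(d',M)$.
\end{lemma}

We prove it in Section~\ref{subsec:pf-key}.
It transfers optimality in both directions.

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item[\rm(1)] If $y$ is an optimal cover for $(d,M)$, then $\lfloor\pi_0\rfloor$ is an optimal potential for $\gamma_d$.
\item[\rm(2)] If $\pi$ is an optimal potential for $\gamma_{d'}$ with $\|\pi-\pi_0\|\le10$, then $y^\pi$ is an optimal cover for $(d',M)$.
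Moreover, from $\pi$ we can find in $O(n\,\SF(kn,m,k))$ time a half-integral multiflow whose profit for $(d',M)$ is maximum among all multiflows.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\sigma$ be a potential for $\gamma_d$ with $\lfloor\pi_0\rfloor\le\sigma\le\lfloor\pi_0\rfloor+1$.
By Lemma~\ref{lem:key}, $y^\sigma$ is a cover.
Hence \eqref{eq:gw} and Lemma~\ref{lem:start} give $g(\sigma)\ge2\,\wt(y)=g(\pi_0)$.
Since $\gamma_d$ is integral, the four vectors $\lfloor\pi_0+r/4\rfloor$ in \eqref{eq:round} are such potentials.
Their values average to $g(\pi_0)$, so $g(\lfloor\pi_0\rfloor)=g(\pi_0)\le g(\sigma)$.
By Lemma~\ref{lem:test}, $\lfloor\pi_0\rfloor$ is optimal.

(2) Lemmas~\ref{lem:test} and~\ref{lem:flow} give a half-integral multiflow of profit at least $g(\pi)/2=\wt(y^\pi)$.
By Lemma~\ref{lem:key}, $y^\pi$ is a cover.
Both are therefore optimal by \eqref{eq:weak}.
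\end{proof}

\subsection{Sensitivity}\label{subsec:update}

\begin{proposition}\label{prop:update}
Let $y$ be a quarter-integral optimal cover for $(d,M)$, and let $d'=d-\chi_F$ for a set $F\subseteq E$.
Suppose that either all edges in $F$ meet one noncentral node $v$, or all of them join central nodes.
Then we can find a quarter-integral optimal cover for $(d',M)$ in $O(\SF(kn,m,k))$ time.
\end{proposition}

\begin{proof}
In the second case no arc comes from $F$.
In the first case, each arc that comes from $F$ has tail $a^+$ or head $a^-$, where $a$ is one of the at most two ports of $v$.
These arcs therefore split into at most four sets, each with a common tail or a common head.
For every port $b\ne o$, the node $b^+$ is a source and $b^-$ is a sink.
Since no link joins $o$ to itself, each of the arcs leaves a source or enters a sink.

Start from $\lfloor\pi_0\rfloor$, which is optimal by Proposition~\ref{prop:opt}\,(1), and apply Lemma~\ref{lem:sens} to these sets in turn.
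We obtain an optimal potential $\pi$ for $\gamma_{d'}$ with $\|\pi-\pi_0\|\le1+4\cdot2\le10$.
By Proposition~\ref{prop:opt}\,(2), $y^\pi$ is the desired cover.
\end{proof}

\subsection{Cost scaling algorithm}\label{subsec:scaling}

Now let $d$ be the input cost again.
Let $N$ be a power of two with $N>320nCD$, and let $J:=2\log_2N$.
For $j=0,\dots,J$, put
\[
d_j:=80+\lfloor2^jd/N\rfloor,\qquad M_j:=80\cdot2^j.
\]
We have $d_0=80$ on all edges, and every $S$-path has at least two edges.
Hence $y=0$ is an optimal cover for $(d_0,M_0)$.

\begin{lemma}\label{lem:phase}
From a quarter-integral optimal cover $y$ for $(d_{j-1},M_{j-1})$, we can find one for $(d_j,M_j)$ in $O(n\,\SF(kn,m,k))$ time.
\end{lemma}

\begin{proof}
By homogeneity, $2y$ is an optimal cover for $(2d_{j-1},M_j)$.
On each edge, $2d_{j-1}-d_j$ is $79$ or $80$.
We lower the cost from $2d_{j-1}$ to $d_j$ by Proposition~\ref{prop:update}, recomputing the zones before each step.
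Call an edge \emph{pending} if its current cost exceeds its cost under $d_j$.
If some noncentral node meets a pending edge, let $F$ be the set of pending edges at that node.
Otherwise let $F$ be the set of all pending edges.

In either case there is a node that has pending edges, all of which are lowered in this step.
This happens at most $80$ times for each node, so there are at most $80n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:phase} for $j=1,\dots,J$.
Then apply both parts of Proposition~\ref{prop:opt} to the final cover, with cost $d_J$ and $\pi=\lfloor\pi_0\rfloor$.
We obtain a half-integral multiflow $f_N$ that maximizes
\begin{equation}\label{eq:final}
160N^2\val(f)-N\,d(f)-80f(E)
\end{equation}
over all multiflows $f$, where $f(E):=\sum_ef(e)$.
For the least admissible $N$ we have $J=O(\log(nCD))$, and the running time is as stated.

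It remains to show that $f_N$ solves MNMF.
Every edge has a nonterminal end, so every multiflow has $f(E)\le2nC$ and $d(f)\le2nCD$.
Thus $80f(E)<N/2$ and $N\,d(f)+80f(E)<N^2$.
For half-integral $f$, both $\val(f)$ and $d(f)$ are multiples of $1/2$.
It follows that, among half-integral multiflows, $f_N$ has the largest value $\nu$ and, subject to this, the least cost $\delta$.
In particular, $\nu$ and $\delta$ do not depend on $N$.

Now let $f$ be an arbitrary multiflow.
For every admissible $N$, the quantity \eqref{eq:final} is at most $160N^2\nu-N\delta$.
Letting $N\to\infty$, we get $\val(f)\le\nu$, and $d(f)\ge\delta$ if $\val(f)=\nu$.
\end{proof}

\begin{remark}\label{rem:sp}
The data $x$ and $\tau$ come from one shortest path tree, in the graph with $S$ contracted and with the positive integral lengths $4\ell$.
Single-source shortest paths in an undirected graph with positive integral lengths take linear time on a word RAM~\cite{Tho99}.
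Our lengths have $O(\log(nCD))$ bits, since a phase doubles $y$ and a step changes each $y_v$ by at most $10$.
One may use Dijkstra's algorithm instead, at an extra cost of $O(n\log n)$ per step, which is negligible against the bound of \cite{FZ92}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The node polytope (Proof of Lemma~\ref{lem:Q})}\label{subsec:pf-Q}

Let $I=\{1,\dots,h\}$.
For (1) we use the submodularity of the ranks of submatrices, which is familiar from linking systems~\cite{Sch79}.
The matrix below is related to the representation of terminals by pairwise independent plane vectors in \cite[Section 73.1a]{Sch03}.

\medskip\noindent
(1) Let $H$ be the $h\times h$ matrix with entries $H_{ij}=i-j$.
Each subset of $I^\pm$ has the form $W=\{i^+\mid i\in X\}\cup\{j^-\mid j\in I\setminus Y\}$ with $X,Y\subseteq I$.
Define $\rho(W):=\rank H[X,Y]$, so that $\rho(\emptyset)=\rho(I^\pm)=0$.
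Represent $i^+$ by the $i$-th row of $H$, and $j^-$ by the $j$-th unit vector.
The vectors representing $W$ have rank $\rho(W)+|I\setminus Y|$.
Thus $\rho$ is a matroid rank function minus a modular function, and so it is submodular.

The matrix $H$ has rank two, and its $2\times2$ minors $(i-i')(j-j')$ are nonzero.
Hence $\rank H[X,Y]=\min\{|X|,|Y|,2\}$, except that the rank is zero for $X=Y=\{i\}$.
The polytope $\mathcal{B}(\rho)$ is given by $p(I)=q(I)$ and
\begin{equation}\label{eq:rank}
p(X)-q(I\setminus Y)\le\rank H[X,Y]\qquad(X,Y\subseteq I).
\end{equation}
The choices $(X,Y)=(I\setminus\{i\},\emptyset)$, $(\{i\},I)$, $(\emptyset,I\setminus\{i\})$, $(I,\{i\})$, $(\{i\},\{i\})$, and $(I,I)$ give the six inequalities of \eqref{eq:Q}, in this order.
Conversely, \eqref{eq:Q} contains the exceptional case of \eqref{eq:rank}, and it bounds the left side of \eqref{eq:rank} by $\min\{p(X),q(Y)\}\le\min\{|X|,|Y|,2\}$.
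Therefore $Q=\mathcal{B}(\rho)$.

\medskip\noindent
(2) Let $T:=p(I)=q(I)\le2c$; we may assume $T>0$.
Write $\bar p_i:=p_1+\dots+p_i$ and $\bar q_i:=q_1+\dots+q_i$.
For all $i,j\in I$ we have
\[
\bar p_i-\bar q_{i-1}\le T+\bar p_{j-1}-\bar q_j.
\]
This follows from $p_i+q_i\le T$ if $i=j$, from $\bar p_i\le\bar p_{j-1}$ if $i<j$, and from $\bar q_j\le\bar q_{i-1}$ if $i>j$.
Put $\theta:=\max_i(\bar p_i-\bar q_{i-1})$, and consider the integer intervals
\[
K_i:=(\bar p_{i-1},\bar p_i],\qquad L_j:=(\theta+\bar q_{j-1},\theta+\bar q_j]\subseteq(\bar p_j,T+\bar p_{j-1}].
\]
Each of the two families partitions the residues modulo $T$, and $K_j$ is disjoint from $L_j$ modulo $T$.
For each residue that lies in $K_i$ and $L_j$, take the transition $\chi_{i^+}-\chi_{j^-}$.
These $T$ transitions sum to the given vector.
The two partitions together cut the cycle of residues into at most $2h$ pieces, which are found by merging in $O(h)$ time.

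\medskip\noindent
(3) An exchange capacity is obtained by a ratio test on the $O(h)$ constraints \eqref{eq:Q}, scaled by $c$.
The integral points of $Q$ are $0$, the transitions, and the vectors $\chi_{i^+}+\chi_{i'^+}-\chi_{j^-}-\chi_{j'^-}$ with $i\ne i'$ and $j\ne j'$.
Hence some maximizer of $\langle\pi,z\rangle$ is an integral point supported on two largest entries $\pi(i^+)$ and two smallest entries $\pi(j^-)$.
There are $O(1)$ such points to compare.
\qed

\subsection{Reoptimizing a potential (Proof of Lemma~\ref{lem:sens})}\label{subsec:pf-sens}

The proof is the standard uncrossing argument for submodular functions on $\mathbb{Z}^U$; compare \cite{Mur03}.
Put $\gamma':=\gamma-\chi_{A'}$.
The vector $\pi$ violates \eqref{eq:pot} for $\gamma'$ exactly on the tight arcs of $A'$, and there by one unit.
Let $X$ be the set of sources among the tails of these arcs, and $Y$ the set of sinks among their heads.
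Raising a source or lowering a sink violates no constraint, so
\[
\hat\pi:=\pi+\chi_X-\chi_Y
\]
is a potential for $\gamma'$.
Since $0\in B$, the function $g$ takes nonnegative integer values on potentials.
Hence there is an optimal potential $\sigma$ for $\gamma'$.
We claim that it can be chosen with $\pi\le\sigma\le\pi+1$.

Suppose that the arcs in $A'$ have a common tail $i$.
Add an integer to $\sigma$ so that $\sigma(i)=\pi(i)+1$.
Both $\sigma\wedge\pi$ and $\sigma\vee\pi$ are potentials for $\gamma$.
The latter is also a potential for $\gamma'$, because for $ij\in A'$ both $\sigma(j)$ and $\pi(j)$ are at most $\sigma(i)+\gamma'(ij)$.
Since $g(\sigma\wedge\pi)\ge g(\pi)$, we get $g(\sigma\vee\pi)\le g(\sigma)$ from \eqref{eq:submod}.
So we may replace $\sigma$ by $\sigma\vee\pi$, which keeps $\sigma(i)$.

Next, $\sigma\wedge(\pi+1)$ is a potential for $\gamma'$, because it is a potential for $\gamma$, agrees with $\sigma$ at $i$, and is at most $\sigma$ elsewhere.
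Also $\sigma\vee(\pi+1)$ is a potential for $\gamma$, so its value is at least $g(\pi)=g(\pi+1)$.
By \eqref{eq:submod} we may replace $\sigma$ by $\sigma\wedge(\pi+1)$.
This proves the claim for a common tail.
For a common head, reverse all arcs and negate all potentials.
The function $g(-\,\cdot\,)$ also satisfies \eqref{eq:submod}, so the same argument gives an optimal $\sigma$ with $\pi-1\le\sigma\le\pi$, and we add $1$ to it.

On each tight arc $ij\in A'$, the bounds $\pi\le\sigma\le\pi+1$ force $\sigma(i)=\pi(i)+1$ and $\sigma(j)=\pi(j)$.
Therefore $\hat\pi\le\sigma\le\hat\pi+1$.
Lemma~\ref{lem:test}, applied to $\hat\pi$ and $\gamma'$, thus returns an optimal potential $\pi'$, and $\pi-1\le\pi'\le\pi+2$.
\qed

\subsection{From potentials to covers (Proof of Lemma~\ref{lem:key})}\label{subsec:pf-key}

Put $\ell'(uv):=d'(uv)+y^\pi_u+y^\pi_v$.
For a port $a$ of a node $v$, define
\[
w(a):=y^\pi_v-\frac{\pi(a^+)-\pi(a^-)}{2}.
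\]
Then
\begin{align}
w(o)&\ge M,\label{eq:w1}\\
w(a)+w(b)&\le\ell'(e)&&\text{for a link $ab$ that comes from an edge $e$},\label{eq:w2}\\
w(a)+w(b)&\ge0&&\text{for distinct ports $a,b$ of one node $v$}.\label{eq:w3}
\end{align}
Indeed, \eqref{eq:w1} is \eqref{eq:pot} for the return arc, \eqref{eq:w2} is the average of \eqref{eq:pot} over the two arcs of the link, and \eqref{eq:w3} holds because $\chi_{a^+}+\chi_{b^+}-\chi_{a^-}-\chi_{b^-}\in Q_v$.

The points of $Q_v$ have $\ell_1$-norm at most $4$, and $y^{\pi_0}=y$.
Hence $|y^\pi_v-y_v|\le10$, and so $|w(a)-w_0(a)|\le20$ for every port $a$.
By the definition of the zones,
\begin{equation}\label{eq:w4}
w(v,0)\ge0\quad\text{if $v$ lies in a zone},\qquad
w(v,s)\ge-40\quad\text{if $v$ is central and $s\in S$}.
\end{equation}

Let $P$ be an $S$-path from $s$ to $t$, and write $P[u,v]$ for its subpath between $u$ and $v$.
Let $u$ be the first node of $P$ outside $V_s$.
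For every node $v$ before $u$ we have
\begin{equation}\label{eq:inzone}
\ell'(P[s,v])\ge M-w(v,0).
\end{equation}
For $v=s$ this is \eqref{eq:w1}.
It extends along an edge $vv'$ of $P$ inside $V_s$, since
$\ell'(vv')\ge w(v,0)+w(v',s)\ge w(v,0)-w(v',0)$ by \eqref{eq:w2} and \eqref{eq:w3}.

Let $a:=(u,s)$ if $u$ is central, and $a:=(u,0)$ otherwise.
Symmetrically, let $u'$ be the last node of $P$ outside $V_t$, and let $a':=(u',t)$ if $u'$ is central, and $a':=(u',0)$ otherwise.
One more use of \eqref{eq:w2} at each end gives
\begin{equation}\label{eq:ends}
\ell'(P[s,u])\ge M+w(a),\qquad\ell'(P[u',t])\ge M+w(a').
\end{equation}
There are three cases.
\begin{itemize}
\item \emph{$u'$ comes before $u$.}
Then $P[u,t]$ lies in $V_t$ and $a=(u,0)$.
Inequality \eqref{eq:inzone}, applied from $t$, gives $\ell'(P[u,t])\ge M-w(a)$.
\item \emph{$u=u'$.}
Then $w(a)+w(a')\ge0$, by \eqref{eq:w3} if $u$ is central and by \eqref{eq:w4} otherwise.
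\item \emph{$u$ comes before $u'$.}
Then $P[u,u']$ contains an edge, so $\ell'(P[u,u'])\ge80$, while $w(a)+w(a')\ge-80$ by \eqref{eq:w4}.
\end{itemize}
In each case \eqref{eq:ends} yields $\ell'(P)\ge2M$.
Hence $y^\pi$ is a cover for $(d',M)$.
\qed

\end{document}
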